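\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sch}{\mathcal{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Springer fibers and Kazhdan--Lusztig graphs]{Vertices of almost full degree in the graphs of Springer fibers and of Kazhdan--Lusztig cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the components of a Springer fiber of type $A$ which meet a given component in codimension one. In the hook, two-row and two-column cases in $\mathfrak{gl}_n$, there are at most $n^2/4$. We prove a lower bound for every Jordan form. If the number of Jordan blocks and their sizes are $o(n)$, then one of the $N$ components meets $N^{1-o(1)}$ others in codimension one. The same holds for the Kazhdan--Lusztig graph of the corresponding cell. The Kazhdan--Lusztig graph of the whole symmetric group has a vertex of degree $(n!)^{1-o(1)}$, and its average degree grows at least exponentially.
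\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $V=\C^n$ and let $\B$ be the variety of complete flags $(V_0\subset\ldots\subset V_n)$ of $V$. The flags preserved by a nilpotent endomorphism $u$ form the {\em Springer fiber} $\B_u$. Write $\lambda$ for the Young diagram whose rows are the Jordan blocks of $u$. The variety $\B_u$ is equidimensional, and it has one component $\K^T$ for each standard tableau $T$ of shape $\lambda$. For a general flag in $\K^T$, the Jordan form of $u_{|V_i}$ is the shape occupied by $1,\ldots,i$ in $T$ (see \cite{Sp}).

These tableaux are the vertices of two graphs. In the first one, $S$ and $T$ are joined when $\K^S\cap\K^T$ has codimension one in $\K^T$. The second one is the graph of a Kazhdan--Lusztig cell of shape $\lambda$ in the symmetric group $S_n$. Its edges are the pairs $x<w$ with $\mu(x,w)\neq0$, where $\mu(x,w)$ is the coefficient of $q^{(\ell(w)-\ell(x)-1)/2}$ in the Kazhdan--Lusztig polynomial $P_{x,w}$. The first graph governs the action of simple reflections in the Springer representation \cite{Ho}, and the second one defines the irreducible representation of the Hecke algebra. Their study goes back to D.~Kazhdan and G.~Lusztig \cite[\S6.3]{KL1}, who conjectured a relation between them.

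The graphs are known for hooks, two rows and two columns (see \cite{Va,Fu,MP}). L.~Fresse \cite{Fr} treated these three cases together. By his results, two adjacent tableaux then differ by the exchange of two entries, and a vertex has at most $n^2/4$ neighbors. For other shapes, most work has concerned the values of $\mu$. They can exceed $1$ \cite{MW,Wa}, and they are exponentially large already in three-row cells \cite{GLTV}. Less is known about how many of them are nonzero. A permutation covers at most $n^2/4$ others in the Bruhat order \cite{Ta}, and computations in small rank benefit from the fact that $\mu$ is seldom nonzero \cite{La}.

In this article we show that, for large shapes, the maximal degree of both graphs is as large as it can be on the logarithmic scale. We know of no earlier superexponential lower bound for it.

\subsection{Statement of the results}

Logarithms are natural. Let $N=N(\lambda)$ be the number of standard tableaux of shape $\lambda$, and put $h=\frac1n\log N$.

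\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for every diagram $\lambda$ with $n$ boxes, some standard tableau $T$ of shape $\lambda$ has the following properties.
\begin{itemize}
\item[(a)] The component $\K^T$ meets at least $\lfloor N(2+h)^{-Cn}\rfloor$ components in codimension one.
\item[(b)] The vertex $T$ has at least $\lfloor N(2+h)^{-Cn}\rfloor$ neighbors in the Kazhdan--Lusztig graph of the cell.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Consider a sequence of diagrams whose first row and first column have length $o(n)$. Then both graphs have maximal degree $N^{1-o(1)}$. In each of the two families of graphs, the largest degree over all diagrams with $n$ boxes is $(n!)^{1/2-o(1)}$.
\end{corollary}

We also consider the graph on the whole of $S_n$ whose edges are the pairs $x<w$ with $\mu(x,w)\ne0$.

\begin{theorem}\label{group}
There are constants $c,C>0$ such that, for large $n$,
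\begin{itemize}
\item[(a)] some $x\in S_n$ satisfies $\mu(x,w)=1$ for at least $n!/(C\log n)^{2n}$ permutations $w$;
\item[(b)] the Kazhdan--Lusztig graph of $S_n$ has at least $(1+c)^n\,n!$ edges.
\end{itemize}
\end{theorem}

These results count edges and do not give a criterion for adjacency. We do not claim that the two sets of neighbors in Theorem \ref{main} coincide, and the bound there is void when $h$ is small.

\subsection{Outline}

First, we attach edges of both kinds to certain hypersurfaces in a space of matrices (section \ref{s2}). Next, we produce $(n!)^{1-o(1)}$ such hypersurfaces (section \ref{s3}). Each one is the Chow form of the solutions of an enumerative problem, and so it remembers this problem. Thus we can count the neighbors without computing them. Then we show how to glue edges together (section \ref{s4}). Gluing along the antidiagonals of $\lambda$ gives Theorem \ref{main} (section \ref{s5}). Finally, we prove Theorem \ref{group}\,(b) (section \ref{s6}).

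The link between Fourier transform and projective duality is classical \cite{Br}. Our hypersurfaces are built from the interval rank varieties of A.~Knutson \cite{Kn}, and are variants of the Chow--Lam forms studied in \cite{PS}. The geometric gluing uses the sweeping by projective lines found in \cite{Ho}. The idea of moving a local problem into a single cell is that of M.~Lanini and P.~McNamara \cite{LM}. Here it has to be done without enlarging $n$.

\subsection{Notation}\label{notation}

Let $e_1,\ldots,e_n$ be the standard basis, $E_i=\langle e_1,\ldots,e_i\rangle$, and $E_{ij}$ the matrix unit sending $e_j$ to $e_i$. Let $B$ be the upper triangular group and $\n$ the space of strictly upper triangular matrices. We write a permutation as a word $x=x(1)\cdots x(n)$. Any word with distinct letters is identified with the permutation whose letters are in the same relative order. Put
\[F_x=(\langle e_{x(1)},\ldots,e_{x(i)}\rangle)_i,\qquad \Sch_x^\circ=BF_x,\qquad \Sch_x=\overline{\Sch_x^\circ}.\]
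The conormal bundle of $\Sch_x^\circ$ is
\[Z_x^\circ=\{(F,X)\in\Sch_x^\circ\times\n: XV_i\subset V_{i-1}\ \forall i\}.\]
Its closure $Z_x$ has dimension $\binom n2$. Its fiber $\n_x$ at $F_x$ is spanned by the $E_{ij}$ such that $i<j$ and $i$ precedes $j$ in $x$. For $x<w$ we define the closed cone
\[\Sigma(x,w)=\{X\in\n_x:(F_x,X)\in Z_w\}.\]
We call $(x,w)$ a {\em K-edge} if $\mu(x,w)\neq0$, and a {\em G-edge} if $\Sigma(x,w)$ has a component of codimension one in $\n_x$. Hypersurfaces are irreducible. The letter $C$ denotes absolute constants, which may change from line to line.

\section{From hypersurfaces to edges}\label{s2}

In this section and the next one we work in $S_m$, where $m=p+p'$, and we fix
\[x=x_{p,p'}:=(p,p-1,\ldots,1,\ m,m-1,\ldots,p+1).\]
We describe a class of hypersurfaces of $\n_x$, each of which yields a K-edge and a G-edge at $x$.

\subsection{The transversal slice}\label{slice}

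Let $A=E_p$, $A'=\langle e_{p+1},\ldots,e_m\rangle$ and $M=\Hom(A,A')$. The trace pairing identifies $M^*$ with $\Hom(A',A)=\n_x$. If $U$ is the upper unitriangular subgroup of $GL(A)\times GL(A')$, then
\begin{equation}\label{chart}
U\times M\to\B,\qquad (v,g)\mapsto v(1+g)F_x
\end{equation}
is an open embedding. For $w\geq x$, the preimage of $\Sch_w$ is $U\times Y_w$, where $Y_w\subset M$ is an irreducible closed cone. The other Schubert varieties miss this open set.

The conormal variety of $Y_w$ lies in $M\times M^*$ and is stable under scaling either factor. So its fiber $\Sigma(x,w)$ over $0$ equals its projection to $M^*$. In other words,
\begin{equation}\label{dual}
\Sigma(x,w)\text{ is the dual cone of }Y_w.
\end{equation}
In particular it is irreducible. We normalize intersection complexes to be perverse. By \cite{KL2},
\begin{equation}\label{stalk}
\mu(x,w)=\dim\mathcal H^{-1}_0(\IC(Y_w))\qquad(w>x).
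\end{equation}

\begin{example}\label{four}
For $x=2143$ and $w=4231$, the variety $Y_w$ is the cone of singular $2\times2$ matrices. Its dual is a quadric and $P_{x,w}=1+q$. Thus $(x,w)$ is both a K-edge and a G-edge.
\end{example}

\subsection{Fourier transform}\label{fourier}

For $W\in\Gr(k,A)$, consider the numbers
\[r_{ij}(W)=\dim W\cap\langle e_i,\ldots,e_j\rangle\qquad(1\le i\le j\le p).\]
Fixing all of them defines a stratum of $\Gr(k,A)$. An {\em interval variety} is the closure of an irreducible component of a stratum. Schubert varieties in the Grassmannians of $A'\cong\C^m/A$ are taken relative to the upper triangular group.

\begin{proposition}\label{edges}
Let $\Pi$ be an interval variety in a Grassmannian of $A$, and let $\Omega$ be a Schubert variety in a Grassmannian of $A'$. Assume that
\[H=H(\Pi,\Omega):=\{X\in M^*:X\Lambda\subset W\text{ for some }W\in\Pi,\ \Lambda\in\Omega\}\]
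is a hypersurface. Then:
\begin{itemize}
\item[(a)] $\IC(H)$ is the Fourier transform of $\IC(Y_w)$ for some $w>x$, and $\mu(x,w)=1$;
\item[(b)] $H=\Sigma(x,w')$ for some $w'>x$.
\end{itemize}
\end{proposition}

We use the following properties of the Fourier--Sato transform $\mathcal F$ of monodromic complexes on a vector bundle (see \cite{Br} and \cite[\S\S3.7, 5.5, 10.3]{KS}). It is an equivalence, and it preserves perversity once shifted by the rank. It commutes with proper direct image along the base and with tensoring by complexes from the base. Up to shift, it sends the constant sheaf on a subbundle to the constant sheaf on its annihilator. On a vector space of dimension $d$, it preserves characteristic varieties (after exchanging the two factors), and the stalk of $\mathcal FK$ at $0$ is $R\Gamma_c(K)[d]$. The inverse transform has the same properties.

\begin{proof}
Over $\Pi\times\Omega$, consider the vector bundles
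\[\mathcal V=\{(W,\Lambda,g):gW=0,\ gA\subset\Lambda\},\qquad
\mathcal V^\perp=\{(W,\Lambda,X):X\Lambda\subset W\}.\]
Each is the annihilator of the other. Let $\pi:\mathcal V\to M$ and $\pi':\mathcal V^\perp\to M^*$ be the projections, which are proper.

\medskip\noindent{\bf Claim.} {\em $R\pi_*\IC(\mathcal V)$ is a direct sum of shifts of complexes $\IC(Y_w)$.}

\medskip
Let $(r_{ij})$ define the stratum of $\Pi$ and let $\Omega^\circ$ be the open cell of $\Omega$. Consider the triples $(F,W,\Lambda)$ with $F\in\B$, $\Lambda\in\Omega^\circ$ and
\[W\subset A\cap V_p,\qquad (V_p+A)/A\subset\Lambda,\qquad \dim W\cap E_j\cap V_{p-i+1}=r_{ij}.\]
They form a $B$-stable locally closed variety. For $F=(1+g)F_x$, the first two conditions say that $gW=0$ and $gA\subset\Lambda$. Then $W\cap V_{p-i+1}=W\cap\langle e_i,\ldots,e_p\rangle$, so the third one says that $r_{ij}(W)=r_{ij}$. Hence the closure $\widetilde{\Sch}$ of a suitable component is a projective $B$-variety whose part above the open set (\ref{chart}) is $U\times\mathcal V$. By the decomposition theorem \cite{BBD} and $B$-equivariance, the direct image of $\IC(\widetilde{\Sch})$ on $\B$ is a sum of shifts of complexes $\IC(\Sch_w)$. Restricting to the slice proves the claim.

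Now $\mathcal F(R\pi_*\IC(\mathcal V))=R\pi'_*\IC(\mathcal V^\perp)$. Since $\pi'$ has image $H$, a shift of $\IC(H)$ is a summand of this complex, again by the decomposition theorem. So $\IC(H)=\mathcal F\IC(Y_w)$ for some $w$. We have $w\ne x$, because $Y_x=\{0\}$ and $H\neq M^*$. With $d=\dim M$, formula (\ref{stalk}) gives
\[\mu(x,w)=\dim H_c^{d-1}(M^*,\IC(H))=\dim IH_c^{2\dim H}(H)=1.\]

The conormal variety of $H$ is a component of the characteristic variety of $\IC(H)$, hence of that of $\IC(Y_w)$. By $B$-equivariance, every component of the latter is the conormal variety of some $Y_{w'}$. Part (b) follows from (\ref{dual}).
\end{proof}

\section{A large family of hypersurfaces}\label{s3}

Our purpose in this section is to show the following result, which contains Theorem \ref{group}\,(a).

\begin{proposition}\label{star}
There are constants $C,m_0$ such that every $m\ge m_0$ can be written $m=p+p'$ with the following property. There are at least $m!/(C\log m)^{2m}$ permutations $w$ with $\mu(x_{p,p'},w)=1$, and at least as many G-edges $(x_{p,p'},w)$ as this bound, all satisfying
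\begin{equation}\label{ends}
w(1)>p,\qquad w(m)\le p.
\end{equation}
\end{proposition}

\subsection{Counting interval varieties}

\begin{lemma}\label{strata}
The Grassmannian $\Gr(k,\C^{k+a})$ contains at least $(a+1)^k$ interval varieties.
\end{lemma}

\begin{proof}
Write $W$ as the kernel of a map $\C^{k+a}\to\C^a$, $e_i\mapsto c_i$, where $c_1,\ldots,c_a$ is a basis. The stratum of $W$ determines the dimensions of all the spaces $\langle c_i,\ldots,c_j\rangle$. For $j>a$, the chain
\[0\subset\langle c_{j-1}\rangle\subset\langle c_{j-2},c_{j-1}\rangle\subset\ldots\subset\C^a\]
has members of every dimension $0,\ldots,a$. By choosing $c_j$ we can prescribe the dimension of the smallest member which contains it. This gives $(a+1)^k$ distinct strata. Components of disjoint locally closed sets have distinct closures.
\end{proof}

\subsection{Chow forms}\label{chow}

Fix positive integers $L,k,a$, and suppose that
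\begin{equation}\label{sizes}
p=L(k+a)+k,\qquad p'\geq k+La.
\end{equation}
Split the basis of $A$ into consecutive blocks, so that
\[A=A_1\oplus\ldots\oplus A_L\oplus A_0,\qquad \dim A_i=k+a\ \ (i\ge1),\qquad\dim A_0=k.\]
Accordingly we write $X\in M^*$ as $(X',X_0)$, where $X'=(X_1,\ldots,X_L)$. Choose interval varieties $\Pi_i\subset\Gr(k,A_i)$ for $i=1,\ldots,L$. Taking direct sums, we regard
\[\Pi=\Pi_1\times\ldots\times\Pi_L\times\Gr(k-1,A_0)\]
as a subvariety of a Grassmannian of $A$. It is an interval variety. Indeed, the numbers $r_{ij}(W)$ detect whether $W$ is the sum of its intersections with the blocks. For such $W$, giving them amounts to giving the corresponding numbers in each block.

\begin{lemma}\label{recover}
For each choice of $(\Pi_1,\ldots,\Pi_L)$ there is a Schubert variety $\Omega\subset\Gr(k,A')$ such that $H=H(\Pi,\Omega)$ is a hypersurface, and:
\begin{itemize}
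\item[(a)] distinct choices of $(\Pi_1,\ldots,\Pi_L)$ give distinct hypersurfaces;
\item[(b)] $H$ is invariant neither under all the translations by $\langle E_{pj}:j>p\rangle$, nor under all the translations by $\langle E_{i,p+1}:i\le p\rangle$.
\end{itemize}
\end{lemma}

\begin{proof}
For a Schubert variety $\Omega$, define the projective variety
\[\mathrm{Sol}(X')=\{\Lambda\in\Omega:\text{ for all $i\geq1$ there is }W_i\in\Pi_i\text{ with }X_i\Lambda\subset W_i\}.\]
If $\Omega$ is the whole Grassmannian, this is nonempty for every $X'$, because $\bigcap_iX_i^{-1}(W_i)$ has dimension at least $p'-La\ge k$. Choose $\Omega$ minimal with this property. For each smaller Schubert variety, the $X'$ admitting a solution in it form a proper closed set. So for general $X'$, the variety $\mathrm{Sol}(X')$ lies in the open cell of $\Omega$. This cell is affine, hence $\mathrm{Sol}(X')$ is finite and nonempty.

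The set $H$ is closed and irreducible, being the image of $\mathcal V^\perp$. Its fiber above a general $X'$ is
\begin{equation}\label{fiber}
\bigcup_{\Lambda\in\mathrm{Sol}(X')}H_\Lambda,\qquad H_\Lambda=\{X_0:\det(X_{0|\Lambda})=0\}.
\end{equation}
Therefore $H$ is a hypersurface.

(a) Each $H_\Lambda$ is an irreducible hypersurface. The group of translations preserving it is $\Hom(A'/\Lambda,A_0)$, so it determines $\Lambda$. Thus $H$ determines $\mathrm{Sol}(X')$ for general $X'$. The tuples $(X',\Lambda,W_1,\ldots,W_L)$ with $X_i\Lambda\subset W_i$ form a vector bundle over $\Omega\times\prod_i\Pi_i$. This bundle is irreducible, and $W_i=X_i\Lambda$ on a dense open subset. Hence the pairs $(X',\Lambda)$ with $X'$ general and $\Lambda\in\mathrm{Sol}(X')$ form an irreducible variety, and the rational map $(X',\Lambda)\mapsto X_i\Lambda$ on it has dense image in $\Pi_i$. So $H$ determines every $\Pi_i$.

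(b) We have $e_p\in A_0$. If the first group preserved $H$, then, being connected, it would preserve each $H_\Lambda$ in (\ref{fiber}), which is false. Next, $H$ is stable under $X\mapsto Xb$ for upper triangular $b\in GL(A')$. The matrices $E_{i,p+1}b$ span $M^*$. So if the second group preserved $H$, every translation would.
\end{proof}

\begin{proof}[Proof of Proposition \ref{star}]
Take $L=\lceil\log m\rceil$, $a=\lfloor m/L^2\rfloor$ and $k=\lfloor(m-2La)/(L+2)\rfloor$. Define $p$ by (\ref{sizes}) and put $p'=m-p$. The inequality in (\ref{sizes}) holds, and $Lk=m-O(m/\log m)$. Lemmas \ref{strata} and \ref{recover} give at least $(a+1)^{Lk}$ hypersurfaces, where
\[Lk\log(a+1)\geq m\log m-2m\log\log m-O(m).\]
Each of the permutations $w,w'$ of Proposition \ref{edges} determines $H$. So we obtain that many edges of each kind.

It remains to check (\ref{ends}). Since $w\ge x$, we have $w(1)\ge p$ and $w(m)\le p+1$. If $w(1)=p$, then $ge_p=0$ on $Y_w$. If $w(m)=p+1$, then $e_{p+1}^*g=0$ on $Y_w$. Now if $Y_w$ lies in a linear subspace, then the support of $\mathcal F\IC(Y_w)$ and the dual cone of $Y_w$ are invariant under translation by its annihilator. Lemma \ref{recover}\,(b) thus excludes both cases, for $w$ as well as for $w'$.
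\end{proof}

\begin{remark}
A single step of the Kazhdan--Lusztig recursion can therefore involve $(m!)^{1-o(1)}$ terms. Let $w_0$ be the longest element and $y=w_0x$. We have $\mu(w_0w,y)=\mu(x,w)$ by \cite[Corollary 3.2]{KL1}. The only right descent of $y$ is at position $p$, and at most $2^m$ permutations have no other one. So for some simple reflection $s$ with $ys>y$, the product $C'_yC'_s$ contains $(m!)^{1-o(1)}$ distinct Kazhdan--Lusztig basis elements.
\end{remark}

\section{Gluing of edges}\label{s4}

In this section we combine two edges into one, without adding letters.

\subsection{Concatenation}\label{concat}

Let $x=x_1x_2\in S_n$ be a concatenation, where $x_1$ has $t$ letters. Let $w_i\geq x_i$ be a rearrangement of $x_i$. Write $V'$ and $V''$ for the coordinate subspaces indexed by the letters of $x_1$ and $x_2$. A flag of $V'$ and a flag of $V''$ together define a flag of $V$ with $V_t=V'$.

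Above the Schubert cell of $V'$ in $\Gr(t,V)$, the variety $\Sch_{w_1w_2}$ is the product of this cell with $\Sch_{w_1}\times\Sch_{w_2}$. This gives the standard facts
\begin{equation}\label{product}
[x,w_1w_2]\cong[x_1,w_1]\times[x_2,w_2],\qquad P_{x,w_1w_2}=P_{x_1,w_1}P_{x_2,w_2}.
\end{equation}
By the degree bound on Kazhdan--Lusztig polynomials, $\mu(x,w_1w_2)=0$ if $x_i\ne w_i$ for both $i$. With $\m=\n\cap\Hom(V'',V')$, we also have
\[\n_x=\n_{x_1}\oplus\n_{x_2}\oplus\m,\qquad \Sigma(x,w_1w_2)\supset\Sigma(x_1,w_1)\times\Sigma(x_2,w_2)\times\m,\]
where $\Sigma(x_i,x_i)$ means $\n_{x_i}$. Consequently, adding a common prefix or suffix to an edge gives an edge of the same kind.

\subsection{The gluing operation}\label{glue}

Suppose now that $x_i<w_i$ for $i=1,2$. Let $\delta,\gamma$ be the last letters of $x_1,w_1$, and let $\alpha,\beta$ be the first letters of $x_2,w_2$. We say that the two pairs are {\em interlaced} if
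\[\gamma<\alpha<\delta<\beta.\]
We then denote by $w_1*w_2$ the word obtained from $w_1w_2$ by exchanging the adjacent letters $\gamma$ and $\beta$. It begins with the first letter of $w_1$ and ends with the last letter of $w_2$, so the operation can be repeated. For instance, $(13,31)$ and $(24,42)$ give $(1324,3412)$.

\begin{proposition}\label{gluing}
Let $(x_1,w_1)$ and $(x_2,w_2)$ be interlaced, and put $w=w_1*w_2$.
\begin{itemize}
\item[(a)] If both pairs are K-edges, so is $(x,w)$.
\item[(b)] Suppose that $x_2$ is of the form $x_{p,p'}$, and that $H_i$ is a component of $\Sigma(x_i,w_i)$ of codimension one in $\n_{x_i}$, for $i=1,2$. Then $\Sigma(x,w)$ has a component of codimension one which contains $H_1\times H_2\times\m$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $s=(t,t+1)$ and $z=w_1w_2$. Then $xs<x$ and $w=zs>z$.

(a) We extract the coefficient of $q^{(\ell(w)-\ell(x)-1)/2}$ from the recursion \cite[(2.2.c)]{KL1}
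\[P_{x,w}=P_{xs,z}+qP_{x,z}-\sum_{x\le y<z,\ ys<y}\mu(y,z)\,q^{(\ell(w)-\ell(y))/2}P_{x,y}.\]
By (\ref{product}), and since $\mu(x,z)=0$, we get
\[\mu(x,w)=\mu(xs,z)+\mu(x_1,w_1)\mu(x_2,w_2)-\sum_{x<y<z,\ ys<y}\mu(x,y)\mu(y,z).\]
Again by (\ref{product}), a nonzero term of the sum requires $y=w_1x_2$ or $y=x_1w_2$. These words have $(\gamma,\alpha)$ and $(\delta,\beta)$ at positions $t,t+1$, so $ys>y$ in both cases. Hence the sum vanishes. As $\mu(xs,z)\geq0$, we obtain $\mu(x,w)>0$.

(b) First, we show that $H_1\times H_2\times\m\subset\Sigma(x,w)$. Fix $X_i\in H_i$. Choose holomorphic arcs $(F_i(\epsilon),X_i(\epsilon))$ centered at $(F_{x_i},X_i)$, which lie in $Z^\circ_{w_i}$ for $\epsilon\ne0$. Let $\phi(\epsilon)$ be an equation of the hyperplane of $F_1(\epsilon)$, and let $v(\epsilon)$ span the line of $F_2(\epsilon)$. We take them holomorphic, with $\phi(0)=e_\delta^*$ and $v(0)=e_\alpha$. For $R\in\m$, set
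\[\psi(\epsilon_1,\epsilon_2)=\phi(\epsilon_1)\big(R\,v(\epsilon_2)\big).\]
Then $\psi(0,0)=0$, because $\alpha<\delta$. For $\epsilon\ne0$, we have $\phi(\epsilon)(e_\gamma)\ne0$ and $e_\beta^*(v(\epsilon))\ne0$. Moreover $E_{\gamma\alpha}$ and $E_{\delta\beta}$ belong to $\m$. So for general $R$, the function $\psi$ vanishes identically on neither coordinate axis. Its zero set is a curve through the origin, and it therefore contains arbitrarily small points with $\epsilon_1\epsilon_2\ne0$.

At such a point, let $F\in\Sch_z^\circ$ be the flag defined by $F_1(\epsilon_1)$ and $F_2(\epsilon_2)$, and let $X=X_1(\epsilon_1)+X_2(\epsilon_2)+R$. Then $(F,X)\in Z_z^\circ$, and the equation $\psi=0$ gives $XV_{t+1}\subset V_{t-1}$. Any other flag $F'$ which differs from $F$ only in $V_t$ lies in $\Sch_w^\circ$ and satisfies $(F',X)\in Z_w^\circ$. Hence $(F,X)\in Z_w$. In the limit we find $X_1+X_2+R\in\Sigma(x,w)$, for general $R$ and thus for all $R$.

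Next, we gain one more dimension. The variety $Z_w$ is $B$-stable. Since $ws<w$, it is also stable under changing $V_t$ alone. For $c\in\C$, the element $b_c=1+cE_{\alpha\delta}$ of $B$ changes only the $t$-th space of $F_x$. It follows that $\Sigma(x,w)$ is stable under conjugation by $b_c$. For $X_2\in H_2$ we have $X_2e_\alpha=0$, so
\[b_c(X_2+E_{\delta\beta})b_c^{-1}=(X_2+cE_{\alpha\beta})+E_{\delta\beta}.\]
Suppose that $H_1\times H_2\times\m$ were stable under these conjugations. Then $H_2$ would be invariant under translation by $\C E_{\alpha\beta}$. By (\ref{dual}) and biduality, we would have $e_\beta^*(ge_\alpha)=0$ for all $g\in Y_{w_2}$. This is impossible: $w_2$ begins with $\beta$, so $e_\alpha+ge_\alpha$ has a nonzero coordinate on $e_\beta$ for general $g\in Y_{w_2}$.

Hence the conjugates of $H_1\times H_2\times\m$ sweep out an irreducible subset of $\Sigma(x,w)$ of codimension one in $\n_x$. Its closure is a component, since $\Sigma(x,w)=\n_x$ would force $Z_x=Z_w$.
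\end{proof}

\section{Components and cells of arbitrary shape}\label{s5}

In this section we prove Theorem \ref{main}. The entries of one antidiagonal of $\lambda$ can be ordered freely. We apply Proposition \ref{star} on each antidiagonal and glue the resulting edges.

\subsection{Tableaux and permutations}\label{words}

Number the boxes of $\lambda$ by $1,\ldots,n$ along the rows, from left to right, starting with the bottom row. We identify a box with its number. We may assume that $ue_i=0$ for $i$ in the first column, and $ue_i=e_{i-1}$ otherwise. For a standard tableau $T$, let $x_T$ be the word which lists the boxes in the order of their entries in $T$. The words $x_T$ are exactly the orderings in which each box follows its left and upper neighbors. Note that $u\in\n_{x_T}$.

The rows of $\lambda$ are increasing subwords of $x_T$ and its columns are decreasing subwords. By Greene's theorem \cite{Gr}, $x_T$ has Robinson--Schensted shape $\lambda$. Applied to the prefixes of $x_T$, the same argument shows that its recording tableau is $T$. Applied to the subwords formed by the letters $\le j$, it shows that its insertion tableau $P$ does not depend on $T$. So the $x_T$ form a cell. The graph of a cell depends only on its shape \cite[Theorem 1.4]{KL1}, and we may use this one.

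\begin{lemma}\label{springer}
Let $x_T<x_S$. If $\Sigma(x_T,x_S)$ contains a hypersurface $H$ of $\n_{x_T}$ with $u\in H$, then $\K^T\cap\K^S$ has codimension one in $\K^T$.
\end{lemma}

\begin{proof}
By Steinberg's theorem \cite{St}, $x_T$ is the relative position of a general pair of flags in $\K^P\times\K^T$. This has the following consequence. Let $\mathcal O$ be the conjugacy class of $u$. Let $\mathcal O_P$ be the set of $X\in\mathcal O\cap\n$ such that the standard flag lies in the component of $\B_X$ indexed by $P$. Then the part of $Z_{x_T}$ above $\mathcal O$ is open and dense, it has image $\mathcal O_P$, and its fiber over $X$ is the component of $\B_X$ indexed by $T$. The same holds for $S$.

The set $B\cdot(\{F_{x_T}\}\times H)$ is irreducible, lies in $Z_{x_T}\cap Z_{x_S}$, and has dimension at least $\dim Z_{x_T}-1$. It meets the part above $\mathcal O$, since $u\in H$. The fibers of $Z_{x_T}\cap Z_{x_S}$ over $\mathcal O_P$ are all isomorphic to $\K^T\cap\K^S$. Therefore $\dim\K^T\cap\K^S\geq\dim\K^T-1$, and equality holds because $S\ne T$.
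\end{proof}

\subsection{Antidiagonals}\label{anti}

Let $D_t$ be the set of boxes in row $i$ and column $j$ with $i+j=t+1$, and let $d_t=\#D_t$. Only nonempty $D_t$ are considered. Within $D_t$, a box in a higher row has a larger number.

Call $D_t$ {\em full} if $d_t=t$. The full antidiagonals come first. If $D_{t+1}$ is not full, choose a position missing from it. Send each box of $D_{t+1}$ above this position to its left neighbor, and each box below it to its upper neighbor. This defines an injection
\begin{equation}\label{inj}
D_{t+1}\hookrightarrow D_t.
\end{equation}
In particular, the sequence $(d_t)$ is unimodal. Put $\theta(d)=\log(2+\log d)$.

\begin{lemma}\label{entropy}
We have
\[\sum_t\log d_t!\le\log N\le\sum_t\log d_t!+C\sum_td_t\theta(d_t),\qquad \sum_td_t\theta(d_t)\le n\log(3+h).\]
\end{lemma}

\begin{proof}
Listing $D_1,D_2,\ldots$ in turn, each in any order, gives a standard tableau. This proves the first inequality. It implies $\sum d_t\log d_t\le n(h+1)$, and the last inequality follows by concavity of the logarithm.

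For the middle one, we label the boxes of each $D_t$ by $1,\ldots,d_t$. On the full antidiagonals we use the row index. On the others we start from the last one, carry the labels backwards by (\ref{inj}), and complete them at each step. The boxes with label $c$ then form at most two chains, each of which has its entries in a fixed order in every standard tableau.

Give these chains the weight $\varepsilon/(c(2+\log c)^2)$, where $\varepsilon>0$ is an absolute constant so small that the weights add up to at most $1$. If the chains have sizes $n_j$ and weights $\omega_j$, the multinomial theorem gives
\[N\le\frac{n!}{\prod_jn_j!}\le\prod_j\omega_j^{-n_j}\le\prod_t d_t!\,\big(\varepsilon^{-1}(2+\log d_t)^2\big)^{d_t}.\qedhere\]
\end{proof}

\subsection{Construction of the tableau $T$}

Call $D_t$ {\em large} if $d_t\geq m_0+8$. By unimodality, the large antidiagonals are consecutive. We treat them from the last one to the first one, and distinguish eight letters in each.
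\begin{itemize}
\item Let $\xi_1<\xi_2<\xi_3$ be the three smallest letters of $D_t$, and $\eta_1<\eta_2<\eta_3$ the three largest.
\item Let $\kappa$ be one of the other letters. It is arbitrary for the last large antidiagonal. Otherwise we take $\kappa=\sigma'-1$, the left neighbor of the letter $\sigma'$ chosen in $D_{t+1}$ by the next rule.
\item Write $d_t-8=p+p'$ as in Proposition \ref{star}. Let $\sigma$ be the $(p+1)$-th smallest of the $d_t-7$ remaining letters.
\end{itemize}
The second rule makes sense. Indeed, $D_{t+1}$ has at least four letters on each side of $\sigma'$, and all its boxes, except possibly the smallest, have a left neighbor. So $\sigma'-1$ lies in $D_t$ and has at least three letters of $D_t$ on each side.

Arrange the $d_t-8$ letters which are not distinguished into a word $x^{(t)}$ of the form $x_{p,p'}$. Let $w^{(t)}$ be any of its rearrangements given by Proposition \ref{star}. We attach to $D_t$ the following three pairs, in this order:
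\begin{equation}\label{three}
(x^{(t)},\,w^{(t)}),\qquad
(\sigma\xi_2\eta_2\eta_1,\ \eta_2\sigma\eta_1\xi_2),\qquad
(\xi_3\xi_1\eta_3\kappa,\ \eta_3\xi_3\kappa\xi_1).
\end{equation}
The last two are copies of Example \ref{four}.

\begin{lemma}\label{interlaced}
List the pairs (\ref{three}) for all the large antidiagonals, by increasing $t$. Then any two consecutive pairs are interlaced.
\end{lemma}

\begin{proof}
Let $\delta,\gamma$ be the last letters of $x^{(t)},w^{(t)}$. By (\ref{ends}) and the choice of $\sigma$, we have $\gamma<\sigma<\delta<\eta_2$. At the second junction we have $\xi_2<\xi_3<\eta_1<\eta_3$.

Now let $\alpha,\beta$ be the first letters of $x^{(t+1)},w^{(t+1)}$. By (\ref{ends}), $\alpha<\sigma'<\beta$. Since $\kappa=\sigma'-1$ and $\kappa\neq\alpha$, this gives $\alpha<\kappa<\beta$. Finally $\alpha$ is not the smallest letter of $D_{t+1}$, so $\alpha-1\in D_t$ and $\xi_1<\alpha$.
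\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that some antidiagonal is large. Choose the pairs $(x^{(t)},w^{(t)})$ either all among the K-edges or all among the G-edges. Glue the pairs (\ref{three}) from left to right by Proposition \ref{gluing}. At each step, the lower word of the new pair is of the form $x_{p,p'}$, as required in part (b). Then add the small antidiagonals, by increasing $t$ and each in a fixed order, as a common prefix and suffix. We obtain an edge $(x,w)$ of the chosen kind.

The word $x$ lists the antidiagonals in turn. So $x=x_T$ for a standard tableau $T$, which does not depend on the $w^{(t)}$. The word $w$ also lists the antidiagonals in turn, except that $\xi_1\in D_t$ and $\beta\in D_{t+1}$ are exchanged between two large antidiagonals. The box $\xi_1$ is in a strictly lower row than $\beta$, so it is neither its left nor its upper neighbor. Hence $w=x_S$ for a standard tableau $S$. Distinct choices of the $w^{(t)}$ give distinct $S$.

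In the case of K-edges, $S$ is a neighbor of $T$ in the graph of the cell. In the case of G-edges, Proposition \ref{gluing}\,(b) gives inductively a hypersurface $H\subset\Sigma(x,w)$ with the following property: it contains every $X\in\n_x$ such that $X_{ij}=0$ whenever $i,j$ belong to the same pair in (\ref{three}). (Here we use that the hypersurfaces $H_i$ are cones, and so contain $0$.) The nonzero entries of $u$ link different antidiagonals, so $u\in H$. By Lemma \ref{springer}, $\K^S$ meets $\K^T$ in codimension one.

It remains to count. For a suitable $C$, the number of choices of $w^{(t)}$ is at least $d_t!\,e^{-Cd_t\theta(d_t)}$ when $D_t$ is large, and this quantity is less than $1$ when $D_t$ is not. By Lemma \ref{entropy},
\[\prod_td_t!\,e^{-Cd_t\theta(d_t)}\ \geq\ N(2+h)^{-C'n}\]
for an absolute constant $C'$. This proves the theorem if some antidiagonal is large. Otherwise the right-hand side is less than $1$, and there is nothing to prove.
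\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $l$ be the sum of the lengths of the first row and column. There are fewer than $l$ antidiagonals, so $\sum d_t\log d_t\geq n\log(n/l)$. By Lemma \ref{entropy}, $h\geq\log(n/l)-1$. If $l=o(n)$, then $h\to\infty$ and $(2+h)^{Cn}=N^{o(1)}$. For the last assertion, recall that $\sum_\lambda N(\lambda)^2=n!$ and that there are at most $2^n$ diagrams. So the largest $N(\lambda)$ is $(n!)^{1/2-o(1)}$, and $h\to\infty$ for the diagrams which attain it.
\end{proof}

\begin{remark}
The flag $F_{x_T}$ is the torus-fixed flag denoted by $F_T$ in \cite{Fr}. Since $u\in\Sigma(x_T,x_S)$, it lies in all the components $\K^S$ which we constructed. In the notation of that article, all these neighbors satisfy $T\in S$.
\end{remark}

\section{The number of edges of the Kazhdan--Lusztig graph}\label{s6}

Let $\mathbf E_n$ be the number of K-edges in $S_n$. To prove Theorem \ref{group}\,(b), we first show that $\mathbf E_n/n!$ grows faster than any polynomial. Gluing then turns this into exponential growth.

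\subsection{Chains in a random permutation}

We use the following result of A.~Woo and A.~Yong \cite{WY}. Suppose that $x$ and $w$ agree outside a set of positions, and let $x^0<w^0$ be their subwords at these positions. If $\ell(w)-\ell(x)=\ell(w^0)-\ell(x^0)$, then $P_{x,w}=P_{x^0,w^0}$.

\begin{lemma}\label{sqrt}
There is $c>0$ such that $\mathbf E_n\geq e^{c\sqrt n}\,n!$ for large $n$.
\end{lemma}

\begin{proof}
Call a subword $x^0=a_1b_1\cdots a_kb_k$ of $x$ a {\em chain} if $a_i<a_{i+1}<b_i<b_{i+1}$ for all $i<k$, and:
\begin{itemize}
\item no letter of $x$ placed between $a_i$ and $b_i$ has its value in $[a_i,b_i]$;
\item no letter of $x$ placed between $b_i$ and $a_{i+1}$ has its value in $[a_i,b_{i+1}]$.
\end{itemize}
Let $w$ be obtained by replacing $x^0$ with $w^0=(b_1a_1)*\cdots*(b_ka_k)$. One passes from $x$ to $w$ by $2k-1$ transpositions. By the two conditions, each raises the length by one, as it does in the subword. By the quoted result and Proposition \ref{gluing}\,(a), $(x,w)$ is a K-edge. Every letter of the chain is moved, so distinct chains give distinct $w$.

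We generate a uniform $x$ from $n$ independent uniform points (position, value) of the unit square. The expected number of chains with $2k$ letters is
\[n(n-1)\cdots(n-2k+1)\int(1-\mathcal A)^{n-2k}.\]
The integral is over the coordinates of the $2k$ points, and $\mathcal A$ is the total area of the $2k-1$ forbidden rectangles. As variables we take the first point, the $2k-1$ gaps $\tau_j/\sqrt n$ between consecutive positions, and the differences of values $u_i/\sqrt n=b_i-a_i$ and $v_i/\sqrt n=b_{i+1}-a_i$. The Jacobian is $n^{-(2k-1)}$, and the order conditions read
\[\max(u_i,u_{i+1})<v_i<u_i+u_{i+1}.\]
Moreover $n\mathcal A=\sum_iu_i\tau_{2i-1}+\sum_iv_i\tau_{2i}$.

Fix a large constant $\rho$, and let $k$ be the largest odd integer below $\sqrt n/(4\rho)$. Restrict to $1\le u_i\le\rho$ and $0\le\tau_j\le\rho$, with the first point in $[0,\frac12]^2$. Then all the points lie in the square. Also $\mathcal A=O(n^{-1/2})$, so that $(1-\mathcal A)^n$ is at least a positive constant times $e^{-n\mathcal A}$. We integrate over the $\tau_j$ and then the $v_i$, and put $u_i=e^{y_i}$. Up to a positive constant factor, the expectation is at least
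\[(1-e^{-\rho})^{2k-1}\int_{[0,\log\rho]^k}\prod_{i<k}f(y_i-y_{i+1})\,dy,\qquad f(y)=\log(1+e^{-|y|}).\]
This integral equals $\langle1,K^{k-1}1\rangle$, where $K$ is the self-adjoint operator with kernel $f(y-y')$ on $L^2[0,\log\rho]$. Since $k-1$ is even, Jensen's inequality bounds it below by $\nu^{k-1}\log\rho$, where $\nu=\langle1,K1\rangle/\log\rho$. As $\rho\to\infty$, $\nu$ tends to $\int_{\mathbb R}f=\pi^2/6>1$. It suffices to choose $\rho$ with $(1-e^{-\rho})^2\nu>1$.
\end{proof}

\subsection{Exponential growth}

\begin{proof}[Proof of Theorem \ref{group}\,(b)]
Fix a large $m$. By (\ref{product}), deleting the common prefix and suffix of a K-edge of $S_m$ gives a K-edge of some $S_{m'}$. Each edge of $S_{m'}$ arises in this way at most $m\cdot m!/m'!$ times. By Lemma \ref{sqrt}, for some $m'\le m$ there are at least $m'!\,e^{c\sqrt m}/m^2$ K-edges in $S_{m'}$ with distinct first letters $\alpha<\beta$ and distinct last letters $\gamma<\delta$.

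Given such an edge, add eight new letters: $\xi_1,\xi_2,\xi_3$ below all the others, $\eta_1,\eta_2,\eta_3$ above all the others, $\sigma$ between $\gamma$ and $\delta$, and $\kappa$ between $\alpha$ and $\beta$. Glue the last two pairs of (\ref{three}) on the right. This gives a K-edge in $S_r$, $r=m'+8$, from which the original one can be recovered. Its last letters are $\xi_1=1$ and $\kappa$, and its first letters satisfy $1<\alpha<\kappa<\beta$. Keep only the edges with the most frequent value of $(\alpha,\kappa)$. They form a set $\mathcal E$ with
\[\#\mathcal E/r!\ \geq\ e^{c\sqrt m}/(m+8)^{12}\ \geq\ 2(r+1)^3,\]
provided $m$ is large enough.

Among $r$ independent uniform numbers in $[0,1]$, consider the event that exactly $i$ of them are less than $i/r$, for each $i\in\{1,\alpha,\kappa\}$. It is the most likely of at most $(r+1)^3$ multinomial outcomes, so its probability is at least $(r+1)^{-3}$. Now draw $j$ such samples. Their relative order defines a uniform ordered partition of $\{1,\ldots,jr\}$ into $j$ sets of size $r$. Suppose that the event occurs for every sample, and write an arbitrary edge of $\mathcal E$ on each set. Then consecutive edges are interlaced, and gluing them gives a K-edge of $S_{jr}$. Distinct choices give distinct edges. Therefore
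\[\mathbf E_{jr}\ \geq\ \frac{(jr)!}{r!^{\,j}}\,(r+1)^{-3j}\,(\#\mathcal E)^j\ \geq\ 2^j\,(jr)!.\]
Finally, adding a common last letter gives $\mathbf E_{n+1}\geq(n+1)\mathbf E_n$. Hence $\mathbf E_n\geq2^{\lfloor n/r\rfloor}n!$ for all $n\geq r$.
\end{proof}

\section*{Index of the notation}

\begin{itemize}
\item[\ref{intro}\ ] $\B$, $\B_u$, $\K^T$, $\mu(x,w)$, $N$, $h$
\item[\ref{notation}\ ] $F_x$, $\Sch_x$, $Z_x$, $\n_x$, $\Sigma(x,w)$, K-edge, G-edge
\item[\ref{s2}\ ] $x_{p,p'}$, $A$, $A'$, $M$, $Y_w$, $H(\Pi,\Omega)$
\item[\ref{s4}\ ] $\m$, interlaced pairs, $w_1*w_2$
\item[\ref{s5}\ ] $x_T$, $D_t$, $d_t$, $\theta(d)$
\item[\ref{s6}\ ] $\mathbf E_n$
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BBD} A. Beilinson, J. Bernstein, P. Deligne, {\em Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem{Br} J.-L. Brylinski, {\em Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}, Ast\'erisque 140--141 (1986).

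\bibitem{Fr} L. Fresse, {\em A unified approach on Springer fibers in the hook, two-row and two-column cases}, arXiv:0803.2183.

\bibitem{Fu} F. Fung, {\em On the topology of components of some Springer fibers and their relation to Kazhdan--Lusztig theory}, Adv. Math. 178 (2003).

\bibitem{GLTV} T. Goertzen, A. Lacabanne, D. Tubbenhauer, P. Vaz, {\em Webs and exponentially large mu-coefficients}, arXiv:2610.34982.

\bibitem{Gr} C. Greene, {\em An extension of Schensted's theorem}, Adv. Math. 14 (1974).

\bibitem{Ho} R. Hotta, {\em On Joseph's construction of Weyl group representations}, Tohoku Math. J. 36 (1984).

\bibitem{KS} M. Kashiwara, P. Schapira, {\em Sheaves on manifolds}, Springer, 1990.

\bibitem{KL1} D. Kazhdan, G. Lusztig, {\em Representations of Coxeter groups and Hecke algebras}, Invent. Math. 53 (1979).

\bibitem{KL2} D. Kazhdan, G. Lusztig, {\em Schubert varieties and Poincar\'e duality}, Proc. Sympos. Pure Math. 36 (1980).

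\bibitem{Kn} A. Knutson, {\em Puzzles, positroid varieties, and equivariant K-theory of Grassmannians}, arXiv:1008.4302.

\bibitem{LM} M. Lanini, P. McNamara, {\em Singularities of Schubert varieties within a right cell}, SIGMA 17 (2021), 070.

\bibitem{La} E. Lapid, {\em Conjectures about certain parabolic Kazhdan--Lusztig polynomials}, arXiv:1705.06517.

\bibitem{MW} T. McLarnan, G. Warrington, {\em Counterexamples to the 0-1 conjecture}, Represent. Theory 7 (2003).

\bibitem{MP} A. Melnikov, N. G. J. Pagnon, {\em Intersections of components of a Springer fiber of codimension one for the two column case}, arXiv:math/0701178.

\bibitem{PS} E. Pratt, B. Sturmfels, {\em The Chow--Lam form}, arXiv:2401.10795.

\bibitem{Sp} N. Spaltenstein, {\em Classes unipotentes et sous-groupes de Borel}, Lecture Notes in Math. 946, Springer, 1982.

\bibitem{St} R. Steinberg, {\em An occurrence of the Robinson--Schensted correspondence}, J. Algebra 113 (1988).

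\bibitem{Ta} H. Tagawa, {\em On the maximum value of the first coefficients of Kazhdan--Lusztig polynomials for symmetric groups}, J. Math. Sci. Univ. Tokyo 1 (1994).

\bibitem{Va} J. A. Vargas, {\em Fixed points under the action of unipotent elements of $SL_n$ in the flag variety}, Bol. Soc. Mat. Mexicana 24 (1979).

\bibitem{Wa} G. Warrington, {\em Equivalence classes for the $\mu$-coefficient of Kazhdan--Lusztig polynomials in $S_n$}, Experiment. Math. 20 (2011).

\bibitem{WY} A. Woo, A. Yong, {\em Governing singularities of Schubert varieties}, J. Algebra 320 (2008).

\end{thebibliography}

\end{document}
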